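\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\sO{\mathscr{O}}
\newcommand\sA{\mathscr{A}}
\newcommand\sP{\mathscr{P}}
\newcommand\cV{\mathcal{V}}
\renewcommand\H{\mathrm{H}}
\newcommand\id{\mathrm{id}}
\newcommand\pd{\partial}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\brh{[\![\hbar]\!]}
\newcommand\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We construct, in every dimension at least $3$, a normal Cohen--Macaulay affine Poisson variety over $\C$ with no deformation quantisation. Pridham's existence theorem for local complete intersections therefore does not extend to Cohen--Macaulay singularities, even normal ones. The three-dimensional example has a DQ algebroid quantisation on the complement of a single point. Since quantisability always extends across closed subsets of depth at least $4$, this gives the exact range of Hartogs' principle for deformation quantisation. The obstruction comes from a collision of two branch points in a family of curves of high genus.
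\end{abstract}

\title[Non-quantisable Poisson structures]{Non-quantisable Poisson structures on Cohen--Macaulay varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

To quantise a Poisson algebra $A$ is to find an associative product on $A\brh$ which deforms the given multiplication, with the Poisson bracket as the leading term of its commutator. When $A$ is the ring of functions on a smooth complex affine variety, this is always possible, by work of Kontsevich and Yekutieli \cite{Kon1,Kon2,Yek1}. In \cite[\S 4.1]{Kon2}, Kontsevich asked what can be said for singular spaces.

The main general answer is due to Pridham \cite{Pri}, who quantised all derived Poisson structures in the presence of a perfect cotangent complex. For ordinary varieties, that hypothesis means having local complete intersection (LCI) singularities. Affine toric varieties, which are normal and Cohen--Macaulay but seldom LCI, are treated by Filip in \cite{Fil}. Some hypothesis is needed, as Mathieu showed in \cite{Mat}. However, his counterexample is a finite-dimensional algebra with nilpotents, and we know of no normal counterexample in the literature.

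The natural class to consider next is that of normal Cohen--Macaulay varieties, and there is a good reason to expect these to be quantisable. Quantisations on the LCI locus extend over any closed subset of large enough depth, so a Cohen--Macaulay variety is quantisable as soon as it is LCI in codimension $3$ (Corollary \ref{CMcor}). Thus no obstruction can come from singularities of high codimension, however bad they are. Our main result is that the expectation is nevertheless false.

\begin{theorem*}[\ref{mainthm}]
There is a normal Cohen--Macaulay affine Poisson threefold $X$ over $\C$ which admits no deformation quantisation. The same is true of $X\times \bA^{\ell}$ for all $\ell \ge 0$, where $\bA^{\ell}$ carries the zero bracket.
\end{theorem*}

No conditions are placed on the quantisation here. Its coefficients need not be differential operators, it need not respect any grading, and it may involve a commutative deformation of $X$. The failure is concentrated at one point, which has depth $3$:

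\begin{theorem*}[\ref{hartogsprop}, \ref{puncturedthm}]
Let $Y$ be an affine Poisson variety and $Z \subset Y$ a closed subset, such that $Y\setminus Z$ has a DQ algebroid quantisation. If $\mathrm{depth}_Z\sO_Y\ge 4$, then $Y$ is quantisable. The bound is optimal, even for normal Cohen--Macaulay varieties: the threefold $X$ has a point $o$ for which $X\setminus\{o\}$ has a DQ algebroid quantisation.
\end{theorem*}

The threefold is a cone over a one-parameter family of curves of genus $80$, and its Poisson structure is the first Rankin--Cohen bracket along a foliation of the total space of that family. For the canonical cone of a single curve, the corresponding bracket is quantised by pseudodifferential operators \cite{CMZ,EO}. Our foliation is instead generically transverse to the curves. It has second order tangency with them along a divisor $H$ of relative degree $2$, and the two points of $H$ collide in one fibre.

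Because the genus is large, the only functions of low degree on $X$ are those generated by functions on the base, which has a co-ordinate $x$, and an equation $f$ for $H$. These satisfy $\{x,f\}=f^3$. Near the collision, and up to higher order terms, they are given by
\[
x=\tau+\int_0^z(\zeta^2-\tau)^2\,d\zeta,\qquad f=(z^2-\tau)r,
\]
where $\{z,r\}=r^3$ and $\tau$ is central. In Section \ref{homsn}, we show that the relation between $x$ and $f$ has no homogeneous quantum analogue in these co-ordinates. The question reduces to two incompatible polynomial equations in a single unknown. Obstructions to quantising relations between Hamiltonians were studied by Garay and van Straten in \cite{GvS}, and a non-quantisable Poisson map from a point appears in \cite{Wil}. The role of the high genus is to make an obstruction of this relative kind into an obstruction for the algebra itself.

Section \ref{conesn} constructs $X$. Section \ref{mainsn} shows that an arbitrary quantisation of $X$ would give rise to a homogeneous one modulo $\hbar^9$, which completes the proof of the first theorem. The second is proved in Section \ref{hartogssn}. We do not settle the case of normal Gorenstein varieties, and Remark \ref{gorrmk} explains why it would need a different construction.

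\subsection*{Notation and terminology}

We work over $\C$. A \emph{quantisation} of a Poisson algebra $A$ is an associative product $a\star b=\sum_{i\ge 0}\hbar^i\mu_i(a,b)$ on $A\brh$, where the $\mu_i$ are bilinear maps with $\mu_0(a,b)=ab$ and $\mu_1(a,b)-\mu_1(b,a)=\{a,b\}$. A quantisation \emph{of order $n$} is defined in the same way modulo $\hbar^{n+1}$. It is \emph{differential} if the $\mu_i$ are bidifferential operators. \emph{Gauge equivalences} are isomorphisms $\id+\sum_{i>0}\hbar^iT_i$. We write $\{a,b\}_{\hbar}:=(a\star b-b\star a)/\hbar$. DQ algebroid quantisations are the stacks of algebroids of \cite{Kon2}, deforming the structure sheaf.

For $I\subset \Z$, a multilinear map between graded vector spaces \emph{has degrees in $I$} if it sends homogeneous inputs of total degree $k$ to sums of elements with degrees in $k+I$. All our graded Poisson algebras have brackets of degree $2$, and we give $\hbar$ degree $-2$. Thus a quantisation is \emph{homogeneous} if each $\mu_i$ has degree $2i$, and similarly for gauge equivalences.

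We use the following standard facts, for which see \cite{Kon1,Yek2}. Ore localisation modulo each power of $\hbar$ extends a quantisation of $A$ to one of $A[w^{-1}]$. On a smooth algebra, the Hochschild--Kostant--Rosenberg (HKR) theorem implies that every quantisation is gauge equivalent to a differential one, which then extends to completions. On a smooth algebra or its completions, every bidifferential Hochschild $2$-cocycle is the sum of a bivector and the coboundary of a differential operator. These statements also hold at finite order and, on taking homogeneous components, in the graded setting.

\tableofcontents

\section{Homogeneous quantisations}\label{homsn}

\subsection{Graded Darboux charts}

Write $\epsilon$ for the Euler derivation of a graded algebra, acting as $k$ in degree $k$.

\begin{definition}\label{chartdef}
Let $R$ be a smooth $\Z$-graded algebra, or the degreewise completion of one along an ideal of $R_0$. A \emph{graded Darboux chart} on $R$ consists of an element $t\in R_0$, a unit $u\in R_2$, and a derivation $\xi$ of degree $0$ with $\xi t=1$ and $\xi u=0$.

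The derivation $D:=u\epsilon$ commutes with $\xi$, so we have a Poisson structure $\pi=\xi\wedge D$, with $\{a,b\}=\xi(a)D(b)-D(a)\xi(b)$. It has a homogeneous quantisation, the \emph{Moyal product}
\[
a*b:=\mu_0\circ\exp\bigl(\tfrac{\hbar}{2}(\xi\otimes D-D\otimes\xi)\bigr)(a\otimes b).
\]
\end{definition}

\begin{lemma}\label{coholemma}
The Poisson cohomology of a graded Darboux chart is concentrated in degrees $0$, $2$ and $4$ for the grading induced from $R$. For bivectors, the cohomology in degree $4$ is $(R_0/\xi R_0)u\pi$.
\end{lemma}
\begin{proof}
The module of derivations is $R\xi\oplus RD\oplus\cV$, where $\cV$ consists of those killing $t$ and $u$. The Lie derivatives $L_{\xi}$ and $L_D$ preserve $\cV$, and up to sign $[\pi,-]=\xi\wedge L_D-D\wedge L_{\xi}$. The Poisson complex is therefore the sum of the Koszul complexes
\[
M_k\to (\xi\wedge M_{k+2})\oplus(D\wedge M_k)\to \xi\wedge D\wedge M_{k+2},
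\]
for $M=\Lambda^q\cV$ with $q\ge 0$, and $k\in\Z$. The three terms have degrees $k$, $k+2$ and $k+4$. Since $L_D\co M_k\to M_{k+2}$ is multiplication by $ku$, this complex is acyclic unless $k=0$. For $k=q=0$, its last cohomology group is $(R_2/\xi R_2)\pi$.
\end{proof}

\begin{lemma}\label{normallemma}
Let $R$ carry a graded Darboux chart.
\begin{enumerate}
\item\label{normal1} If $R$ is of finite type, then every quantisation of $R$ is gauge equivalent to one for which $\mu_i$ has degrees in $[4-2i,2i]$ for all $i\ge 1$.
\item\label{normal2} If $\xi R_0=R_0$, then every homogeneous differential quantisation of order $n+1$ is homogeneously gauge equivalent to the Moyal product modulo $\hbar^{n+1}$.
\item\label{normal3} Any two homogeneous differential quantisations with $\mu_1=\pi/2$ and $\mu_2$ symmetric are related by a homogeneous differential gauge equivalence congruent to $\id$ modulo $\hbar^2$.
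\end{enumerate}
\end{lemma}
\begin{proof}
By HKR, we may assume throughout that the products are differential, with $\mu_1=\pi/2$. For $i\ge 2$ and a derivation $V$, the gauge equivalence $\exp(\hbar^{i-1}V)$ then fixes $\mu_j$ for $j<i$ and changes $\mu_i$ by $\pm\frac12[\pi,V]$.

For (\ref{normal1}), assume that the bounds hold below order $i$, where $i\ge 2$. Let $\sigma$ be the sum of the components of $\mu_i$ with degrees outside $[4-2i,2i]$; there are finitely many, since $\mu_i$ is bidifferential. Associativity in order $i$ shows that $\sigma$ is a Hochschild cocycle, so after a gauge equivalence it is a bivector. In the coefficient of $\hbar^{i+1}$ in the Jacobi identity for the commutator, the terms not involving $\sigma$ have degrees in $[6-2i,2i+2]$. Thus $[\pi,\sigma]=0$. Since $[4-2i,2i]$ contains $0$, $2$ and $4$, Lemma \ref{coholemma} gives $\sigma=[\pi,V]$, so we can remove $\sigma$.

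For (\ref{normal2}) and (\ref{normal3}), suppose that two homogeneous products agree below order $i\ge 2$ and are associative up to order $i+1$. In the same way, their difference in order $i$ is gauge equivalent to a bivector $\sigma$ of degree $2i$ with $[\pi,\sigma]=0$. Lemma \ref{coholemma} shows that $\sigma$ is exact if $i>2$. For $i=2$, it is exact in case (\ref{normal2}) and zero in case (\ref{normal3}).
\end{proof}

\subsection{A relation with no homogeneous quantisation}\label{localsn}

Let $W$ be the associative algebra generated by $z$ and $r$ with $[z,r]=r^3$, and let $\tau$ be a central variable. We assign \emph{weights} $1$, $2$ and $4$ to $r$, $z$ and $\tau$ respectively. These should not be confused with degrees.

\begin{lemma}\label{Wlemma}
Take $K=rz^2+br^3z+b'r^5\in W$, for any $b,b'\in\C$. There is no element $Y\in W[\tau]$ of weight $10$ satisfying
\[
[Y,K-\tau r]=(K-\tau r)^3.
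\]
\end{lemma}
\begin{proof}
Write $Y=Y_0+\tau Y_1+\tau^2Y_2$, with coefficients of weights $10$, $6$ and $2$. Comparing powers of $\tau$ gives
\begin{align}
[Y_2,r]&=r^3,\label{t3}\\
[Y_2,K]-[Y_1,r]&=Kr^2+rKr+r^2K,\label{t2}\\
[Y_1,K]-[Y_0,r]&=-(K^2r+KrK+rK^2),\label{t1}\\
[Y_0,K]&=K^3.\label{t0}
\end{align}

Let $W$ act on $\C[r^{\pm1}]$ by $z=r^3\frac{d}{dr}$, and fix a constant $\nu$. An element $U$ of weight $u$ then acts as $r^n\mapsto s_U(n+\frac u2+\nu)r^{n+u}$ for a polynomial $s_U(m)$, which we call its symbol. If $V$ has weight $v$, then
\[
s_{UV}(m)=s_U(m+\tfrac v2)\,s_V(m-\tfrac u2).
\]
The symbol of $r$ is $1$. That of $K$ is monic and quadratic, so we may choose $\nu$ to make it
\[
k(m)=m^2+\beta
\]
for some $\beta \in \C$. Write $P$ and $Q$ for the symbols of $Y_1$ and $Y_0$, and $P_-$ and $Q_-$ for their odd parts.

By (\ref{t3}), the symbol of $Y_2$ is $m+c$ for a constant $c$. Equation (\ref{t2}) then gives
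\begin{align*}
P(m+\tfrac12)-P(m-\tfrac12)&=(m^2-4cm+5+5\beta)-(3m^2+2+3\beta)\\
&=-2m^2-4cm+3+2\beta,
\end{align*}
so
\[
P_-(m)=-\tfrac23m^3+(2\beta+\tfrac{19}{6})m.
\]
Equation (\ref{t0}) reads
\[
Q(m+\tfrac52)k(m-5)-k(m+5)Q(m-\tfrac52)=k(m+5)k(m)k(m-5).
\]
This says that the rational function $Q(m)/\bigl(k(m+\frac52)k(m-\frac52)\bigr)$ increases by $1$ when $m$ increases by $5$. It is therefore $m/5$ plus a constant, and
\[
Q_-(m)=\tfrac15\,m\,k(m+\tfrac52)k(m-\tfrac52).
\]

Now take symbols in (\ref{t1}) and keep the part which is even in $m$. This involves $P$ and $Q$ only through $P_-$ and $Q_-$, and says that $e_1-e_2+e_3=0$, where
\begin{align*}
e_1&=P_-(m+\tfrac52)k(m-3)-k(m+3)P_-(m-\tfrac52)\\
&=-2m^4+(17-24\beta)m^2+(\beta+9)(10\beta-5),\\
e_2&=Q_-(m+\tfrac12)-Q_-(m-\tfrac12)\\
&=m^4+(\tfrac65\beta-7)m^2+\tfrac15(\beta+9)(\beta+4),\\
e_3&=k(m+3)k(m-2)+k(m+3)k(m-3)+k(m+2)k(m-3)\\
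&=3m^4+(6\beta-40)m^2+(\beta+9)(3\beta+17).
\end{align*}
Hence
\[
0=e_1-e_2+e_3=-\tfrac{16}{5}(6\beta+5)\,m^2+\tfrac85(\beta+9)(8\beta+7).
\]
The first coefficient forces $\beta=-\frac56$, and then the second is non-zero.
\end{proof}

Now put $S:=\C[\![z,\tau]\!]$, and write $a'$ for $\pd a/\pd z$. Grade $S[r^{\pm1}]$ by powers of $r$, and give it the Darboux chart $(t,u,\xi)=(z,r^2,\pd_z)$, so
\[
\{ar^k,br^l\}=(la'b-kab')r^{k+l+2}\qquad(a,b\in S).
\]
If we give $\hbar$ weight $0$, then the Moyal product and its bracket preserve weights. Setting $\hbar=1$ identifies the Moyal algebra $\C[z,r,\tau]$ with $W[\tau]$.

\begin{proposition}\label{localprop}
Take $h,x\in S$ with $h=z^2-\tau+(\text{terms of weight}>4)$ and $x'=h^2$. Then there do not exist homogeneous elements $\hat x,\hat f,\hat g_1,\ldots,\hat g_6$ of $S[r^{\pm1}][\hbar]/\hbar^7$, with $\hat f$ of degree $1$ and the others of degree $0$, such that $\hat x\equiv x$ and $\hat f\equiv hr$ modulo $\hbar$, and
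\begin{equation}\label{releq}
\{\hat x,\hat f\}_{\hbar}=\hat f^{*3}+\sum_{i=1}^6\hbar^i\,\hat g_i*\hat f^{*(3+2i)}.
\end{equation}
\end{proposition}
\begin{proof}
Assume that they exist, and write $\hat x=\sum\hbar^ix_ir^{2i}$ and $\hat f=\sum\hbar^ih_ir^{2i+1}$, with $x_i,h_i\in S$. Subtracting the central element $x(0,\tau)$ from $\hat x$, we may assume that $x_0=x$ has weight $\ge 10$. We will show that the terms of lowest weight contradict Lemma \ref{Wlemma}. Note that $\pd_z$ increases the order of any pole along $h=0$, since $h$ is irreducible and does not divide $h'$.

The coefficient of $\hbar$ in (\ref{releq}) gives
\[
x_1'h-2x_1h'+3h^2h_1=3h^2h_1+gh^5
\]
for some $g\in S$. Thus $(x_1/h^2)'=gh^2$, so $x_1\in h^2S$, and $x_1r^2$ has weight $\ge 10$.

Next consider the coefficient of $\hbar^2$. The elements $hr$, $h_1r^3$ and $h_2r^5$ have weights at least $5$, $3$ and $5$. So every term has weight $\ge 13$, except for $\{x_2r^4,hr\}$ on the left and $3hh_1^2r^7$ on the right. Therefore
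\[
x_2'h-4x_2h'\equiv 3hh_1^2\quad\text{modulo terms of weight}\ge 6.
\]
Write $x_2=c_0+c_1z+\ldots$, and let $a$ be the constant term of $h_1$. Weight $2$ gives $c_0=0$, and then weight $4$ gives
\[
c_1(z^2-\tau)-8c_1z^2=3a^2(z^2-\tau).
\]
Hence $c_1=a=0$. It follows that $\hat f$ has weight $\ge 5$, with its part of weight $5$ of the form
\[
F=(z^2-\tau)r+b\hbar zr^3+b'\hbar^2r^5.
\]
The right-hand side of (\ref{releq}) thus has weight $\ge 15$, with $F^{*3}$ in weight $15$.

We claim that $\hat x$ has weight $\ge 10$. Otherwise its part $Y$ of lowest weight satisfies $\{Y,F\}_{\hbar}=0$. If $\hbar^ivr^{2i}$ is the first non-zero term of $Y$, then $(v/(z^2-\tau)^{2i})'=0$, so $v\in\C[\tau](z^2-\tau)^{2i}$ and $Y$ has weight $\ge 10i$. This forces $i=0$, which is impossible because $x_0$ has weight $\ge 10$.

If we now let $Y$ be the part of $\hat x$ of weight $10$, we have $\{Y,F\}_{\hbar}=F^{*3}$ modulo $\hbar^7$. Both sides have degree $3$ and weight $15$, so only involve $\hbar^ir^{3+2i}$ for $i\le 6$, and the equation holds exactly. Setting $\hbar=1$ contradicts Lemma \ref{Wlemma}.
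\end{proof}

\section{Poisson cones over families of curves}\label{conesn}

From now on, we fix $N=40$.

\subsection{Colliding branch points}

\begin{proposition}\label{familyprop}
There exist
\begin{itemize}
\item a smooth connected affine curve $\Sigma$, with an \'etale function $x\co\Sigma\to\bA^1$ vanishing at a single point $o$,
\item a smooth projective family $E\to\Sigma$ of connected curves of genus $2N$, with a morphism $\tau\co E\to\bP^1$, and
\item a smooth irreducible curve $H\subset E$, finite of degree $2$ over $\Sigma$, with a single point $p$ over $o$,
\end{itemize}
having the following properties.
\begin{enumerate}
\item\label{fam1} On every fibre $E_s$, we have $h^0(E_s,NH)=1$ and $h^1(E_s,NH)=0$.
\item\label{fam2} The rational vector field $\pd$ on $E$ with $\pd x=1$ and $\pd\tau=0$ is regular outside $H$. For local equations $h$ of $H$, the vector field $\pd_0:=h^2\pd$ is regular and nowhere zero along $H$, and is transverse to $H$ except at $p$.
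\item\label{fam3} We have $\hat{\sO}_{E,p}=\C[\![z,\tau]\!]$, and in this ring $H$ has an equation $h=z^2-\tau+(\text{terms of weight}>4)$ with $x'=h^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set
\[
\Phi(z,\tau):=\tau+\tfrac15z^5-\tfrac23\tau z^3+\tau^2z,
\]
so $\Phi'=(z^2-\tau)^2$. Near the origin, solve $\Phi(z,\tau)=x$ as $\tau=\phi(z,x)$. The function $\phi(z,0)$ vanishes to order exactly $5$.

Choose a curve $C$ of genus $2N$, a point $p\in C$ which is not a Weierstrass point, and a map $\tau_0\co C\to\bP^1$ with a zero of order exactly $5$ at $p$. There is a holomorphic co-ordinate $z$ on a disc about $p$ with $\tau_0=\phi(z,0)$. We deform the branched cover $\tau_0$ in the usual way, by cutting out this disc and regluing. For small $x$, we use the map $\phi(-,x)$ on the disc and $\tau_0$ outside it, identifying nearby points of a boundary annulus when they have the same image in $\bP^1$.

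This gives a holomorphic family of curves with a map $\tau$ to $\bP^1$. Its relative ramification divisor has the form
\begin{equation}\label{rameq}
2H+\sum_i(e_i-1)c_i,
\end{equation}
where $H$ is the divisor $z^2=\tau$ in the disc, and the $c_i$ are disjoint sections on each of which $\tau$ is constant. On the central fibre, $H$ restricts to $2p$.

By Grothendieck's existence theorem, the completion at $x=0$ gives the following data over $\C[\![x]\!]$: a smooth projective curve, a map $\tau$, a relative divisor $H$, and sections $c_i$ with prescribed constant values $\tau(c_i)$, satisfying (\ref{rameq}). Such data are classified by a functor locally of finite presentation. By Artin approximation \cite[Theorem 1.12]{Art}, there are therefore data of the same kind over an \'etale neighbourhood $(\Sigma,o)$ of $0\in\bA^1$, agreeing with ours modulo $x^3$. We are free to shrink $\Sigma$ about $o$.

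Since $p$ is not a Weierstrass point, $h^0(C,2Np)=1$ and $h^1(C,2Np)=0$. Semicontinuity gives (\ref{fam1}).

Lift $z$ to $\hat{\sO}_{E,p}$. Then $x\equiv\Phi(z,\tau)$ modulo $x^3$, so $z$ and $\tau$ are formal co-ordinates, and $x-\Phi$ has weight $\ge 12$. Thus $x'-(z^2-\tau)^2$ has weight $\ge 10$. The ramification divisor is cut out by $dx\wedge d\tau=x'dz\wedge d\tau$, so $x'$ is the square of an equation $h$ for $H$. Choosing the sign of $h$ gives (\ref{fam3}). In particular $H$ is smooth at $p$. Every component of $H$ passes through $p$, so $H$ is irreducible, and is smooth after shrinking $\Sigma$.

The poles of $\pd$ are bounded by (\ref{rameq}). Near $c_i$, a local parameter at $\tau(c_i)$ pulls back to a unit times $w^{e_i}$, where $w$ is an equation for $c_i$. So $d\tau$ is divisible by $w^{e_i-1}$, and $\pd$ has no pole along $c_i$. At $p$ we have $h^2\pd=\pd_z$, which is non-zero and generically transverse to $H$. Shrinking $\Sigma$ again gives (\ref{fam2}).
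\end{proof}

After one more shrinking, we may also assume that $H$ has an affine neighbourhood $V\subset E$ on which it has an equation, and on which there is a function $t$ with $\pd_0t$ invertible.

\subsection{The cone}

\begin{definition}\label{Adef}
For $\ell\ge 0$ and variables $y=(y_1,\ldots,y_{\ell})$ of degree $0$, define
\[
A:=\bigoplus_{k\ge0}\H^0(E,\sO(kH))[y]\,f^k\ \subset\ \tilde A:=\sO(E\setminus H)[y][f^{\pm1}],
\]
graded by powers of $f$. Extend $\pd$ to $\tilde A$ by $\pd y_i=\pd f=0$, and give $\tilde A$ the Darboux chart $(t,u,\xi)=(x,f^2,\pd)$. We write $X$ for $\Spec A$ when $\ell=0$, so in general $\Spec A=X\times\bA^{\ell}$.
\end{definition}

Explicitly, the bracket on $\tilde A$ is
\[
\{af^k,bf^l\}=(l\,b\,\pd a-k\,a\,\pd b)f^{k+l+2}\qquad (a,b\in\tilde A_0).
\]
In particular,
\begin{equation}\label{xeq}
\{x,w\}=kf^2w\quad\text{for } w\in\tilde A_k,\qquad\text{so}\quad\{x,f\}=f^3.
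\end{equation}

\begin{lemma}\label{Alemma}
The algebra $A$ is a finitely generated normal Cohen--Macaulay domain of dimension $3+\ell$. It is a Poisson subalgebra of $\tilde A=A[f^{-1}]$, and
\[
A_k=A_0f^k\quad\text{for }0\le k\le N,\qquad A_0=\sO(\Sigma)[y].
\]
\end{lemma}
\begin{proof}
We may take $\ell=0$. Since $H$ is ample on $E$, its section ring $A$ is a finitely generated normal domain of dimension $3$, with $A[f^{-1}]=\tilde A$.

Proposition \ref{familyprop}(\ref{fam1}) implies that $h^0(E_s,kH)=1$ for $0\le k\le N$ and that $h^1(E_s,kH)=0$ for $k\ge N$. Thus $h^0(E_s,kH)$ is independent of $s$ for every $k$, so the modules $A_k$ are projective over $A_0$ and commute with base change. This gives the description of $A_k$ for $k\le N$. It also shows that $X\to\Sigma$ is flat, and that its fibres are the spectra of the section rings of $(E_s,H)$. Those are normal surfaces, hence Cohen--Macaulay, so $X$ is Cohen--Macaulay.

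Finally, where $H$ has an equation $h$, put $r:=f/h$. Near such points, elements of $A_k$ have the form $ar^k$ with $a$ regular, and
\begin{equation}\label{loceq}
\{ar^k,br^l\}=(l\,b\,\pd_0a-k\,a\,\pd_0b)r^{k+l+2},
\end{equation}
because the terms involving $\pd h$ cancel. Thus $A$ is closed under the bracket.
\end{proof}

We identify $\Sigma$ with the curve of vertices $V(A_{>0})\subset X$. Its complement is the smooth variety $\Spec_E\bigoplus_{k\in\Z}\sO(kH)$. If we set $\pd_0r=0$, then (\ref{loceq}) says that the Poisson structure there is locally $\pd_0\wedge r^3\pd_r$.

\section{Non-existence of quantisations}\label{mainsn}

Proposition \ref{localprop} will rule out homogeneous quantisations of $A$. A general quantisation could have terms of very negative degree, which would mix $x$ and $f$ with the generators of degree greater than $N$. We now show that such terms can be removed, along with those in a long range of positive degrees.

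\subsection{Rigidity of $A$ inside $\tilde A$}

\begin{lemma}\label{rigidlemma}
Let $\theta\co A\to\tilde A/A$ be a linear map of degree $d$ which is a derivation for both the product and the bracket. If $d\le-4$ or $3\le d\le N-3$, then $\theta=\{b,-\}$ for some $b\in\tilde A_{d-2}$. If in addition $\theta(x)=0$, then $\theta=0$.
\end{lemma}
\begin{proof}
Since $d\ne2$, equation (\ref{xeq}) gives $b\in\tilde A_{d-2}$ with $\{b,x\}$ representing $\theta(x)$. It therefore suffices to prove the last statement, so assume that $\theta(x)=0$.

Let $w\in\tilde A_{d+1}$ represent $\theta(f)$. Applying $\theta$ to $\{x,f\}=f^3$ gives $(d-2)f^2w\in A_{d+3}$. If $d\le-4$, then $A_{d+3}=0$. If $3\le d\le N-3$, then $A_{d+3}=f^2A_{d+1}$. In both cases, $\theta(f)=0$.

Let $\sO$ be the local ring of $E\times\bA^{\ell}$ at the generic point of $H\times\bA^{\ell}$, with uniformiser $h$. Put $R:=\sO[r^{\pm1}]$ and $M:=R[h^{-1}]/R$. Then $R$ is a localisation of $A$, and $A=\tilde A\cap R$. So $\tilde A/A$ embeds in $M$, and $\theta$ extends to a map $R\to M$ which is again a derivation for both operations. Since $\pd_0h$ is a unit in $\sO$, the operator $\pd_0$ increases the order of poles, so is injective on $M$.

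If $c$ is one of the central elements $\tau,y_1,\ldots,y_{\ell}$, then applying $\theta$ to $\{c,r\}=0$ gives $r^3\pd_0\theta(c)=0$, so $\theta(c)=0$. The differentials of $\tau$, $y$, $h$ and $r$ form a basis for $\Omega^1_R$. It follows that
\[
\theta=\alpha\pd_0+\gamma\,r\pd_r
\]
for some $\alpha,\gamma\in M$ of degree $d$. The equations $\theta(x)=0$ and $\theta(f)=0$ become
\[
h^2\alpha=0,\qquad \alpha\,\pd_0h+h\gamma=0.
\]
The Lie derivative of $\pi=\pd_0\wedge r^3\pd_r$ along a vector field of this form is $-(\pd_0\alpha+(d-2)\gamma)\pi$. Since $\{h,r\}$ is a unit, compatibility with the bracket gives
\[
\pd_0\alpha+(d-2)\gamma=0.
\]
Eliminating $\gamma$, we have $h\pd_0\alpha=(d-2)\alpha\,\pd_0h$ in $M$. If $\alpha\ne0$, then it has a pole of order $j\in\{1,2\}$, and comparing leading terms gives $-j=d-2$. This is excluded by our hypothesis on $d$. Thus $\alpha=0$, and then $\gamma=0$.
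\end{proof}

\subsection{Reduction to homogeneous quantisations}

\begin{proposition}\label{homprop}
If $A$ has a quantisation, then it has a homogeneous quantisation of order $8$.
\end{proposition}
\begin{proof}
Set $I_0:=\{0\}$, and for $i\ge1$ set
\[
I_i:=[-3i,2i]\cup(N-3i,\infty).
\]
These satisfy $I_i+I_j\subset I_{i+j}$.

Write $m=\sum\hbar^im_i$ for the product of the given quantisation, and $c=\sum\hbar^ic_i$ for its bracket $\{-,-\}_{\hbar}$. Localise at $f$, and apply Lemma \ref{normallemma}(\ref{normal1}). This gives a quantisation $\star$ of $\tilde A$ and a map $\iota=\sum\hbar^i\iota_i\co A\brh\to\tilde A\brh$, with $\iota_0$ the inclusion, such that
\begin{equation}\label{iotaeq}
\iota(a)\star\iota(b)=\iota(m(a,b)),\qquad\{\iota(a),\iota(b)\}_{\hbar}=\iota(c(a,b)).
\end{equation}
On $\tilde A$, the coefficient of $\hbar^i$ in $\star$ has degrees in $I_i$, and that in $\{-,-\}_{\hbar}$ has degrees in $2+[-2i,2i]\subset 2+I_i$.

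We are free to compose $\iota$ with automorphisms of $(\tilde A\brh,\star)$, and with gauge equivalences of $A\brh$, which change $m$ and $c$. We claim that we can thus arrange for every $\iota_i$ to have degrees in $I_i$.

Assume that this holds below order $i$. It then follows inductively from (\ref{iotaeq}) that $m_j$ and $c_j$ have degrees in $I_j$ and $2+I_j$ for $j<i$. The coefficients of $\hbar^i$ in (\ref{iotaeq}) now show that the bilinear maps
\begin{gather*}
\iota_i(a)b+a\iota_i(b)-\iota_i(ab)-m_i(a,b),\\
\{\iota_i(a),b\}+\{a,\iota_i(b)\}-\iota_i(\{a,b\})-c_i(a,b)
\end{gather*}
have degrees in $I_i$ and $2+I_i$ respectively. The maps $m_i$ and $c_i$ take values in $A$. So for each $d\notin I_i$, the component of $\iota_i$ of degree $d$ induces a map $A\to\tilde A/A$ which is a derivation for both operations.

Any such $d$ satisfies $d\le-4$ or $3\le d\le N-3$, so by Lemma \ref{rigidlemma} this map is $\{b_d,-\}$. We may take $b_d=0$ for all but finitely many $d$, because $\iota_i(x)$ has only finitely many components. Put $b:=\sum_d b_d$, and replace $\iota$ with $\exp(-\hbar^i\{b,-\}_{\hbar})\circ\iota$. The sum $T$ of the components of $\iota_i$ with degrees outside $I_i$ now maps $A$ to $A$. Replacing $\iota$ with $\iota\circ(\id-\hbar^iT)$ completes the inductive step, without affecting lower orders.

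Every $m_i$ now has degrees in $I_i$. Let $\bar m_i$ be its component of degree $2i$. For $i\le 8$, take the component of degree $2i$ in the associativity equation
\[
\sum_{j+k=i}\bigl(m_j(m_k(a_1,a_2),a_3)-m_j(a_1,m_k(a_2,a_3))\bigr)=0.
\]
A term using a degree in the unbounded part of $I_j$ or $I_k$ has degree greater than $N-3i\ge2i$, so does not contribute. The other terms have degree at most $2i$, with equality only for $\bar m_j$ and $\bar m_k$. Thus $\sum_{i\le 8}\hbar^i\bar m_i$ is associative modulo $\hbar^9$. It induces the given Poisson bracket, because that bracket has degree $2$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{mainthm}
For every $\ell\ge0$, the normal Cohen--Macaulay affine Poisson variety $X\times\bA^{\ell}$ admits no deformation quantisation.
\end{theorem}
\begin{proof}
Otherwise, Proposition \ref{homprop} gives a homogeneous quantisation $\star$ of $A$ of order $8$. For $i\le 6$, the coefficient of $\hbar^i$ in $\{x,f\}_{\hbar}$ lies in $A_{3+2i}$, which is $A_0f^{3+2i}$ by Lemma \ref{Alemma}. We can therefore choose $g_1,\ldots,g_6\in A_0$ successively so that
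\begin{equation}\label{globaleq}
\{x,f\}_{\hbar}\equiv f^{\star3}+\sum_{i=1}^6\hbar^ig_i\star f^{\star(3+2i)}\mod\hbar^7.
\end{equation}

Invert a section of some $\sO(kH)$ whose non-vanishing locus is a small affine neighbourhood of $p$. The resulting localisation of $A$ is smooth, so after a homogeneous gauge equivalence the product on it is differential, and extends to the completion at the point $(p,0)$ of $E\times\bA^{\ell}$.

By Proposition \ref{familyprop}(\ref{fam3}) and equation (\ref{loceq}), this completion is $\C[\![z,\tau,y]\!][r^{\pm1}]$ with the Darboux chart $(z,r^2,\pd_z)$, where $f=hr$ and $x'=h^2$. Since $\pd_z$ is surjective, Lemma \ref{normallemma}(\ref{normal2}) identifies the product with the Moyal product modulo $\hbar^8$. Setting $y=0$, we obtain a graded homomorphism
\[
(A[\hbar]/\hbar^8,\star)\to(S[r^{\pm1}][\hbar]/\hbar^8,*),
\]
which respects the brackets $\{-,-\}_{\hbar}$ modulo $\hbar^7$. The image of (\ref{globaleq}) contradicts Proposition \ref{localprop}.
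\end{proof}

On an affine variety, every DQ algebroid quantisation comes from a quantisation of the ring of functions, by the proof of Proposition \ref{hartogsprop} below with $Z=\emptyset$. Thus Theorem \ref{mainthm} excludes these as well.

\section{Quantisation away from a closed subset}\label{hartogssn}

\subsection{Subsets of depth at least four}

\begin{proposition}\label{hartogsprop}
Let $Y$ be an affine Poisson variety, and $Z\subset Y$ a closed subset with $\mathrm{depth}_Z\sO_Y\ge4$. If $U:=Y\setminus Z$ has a DQ algebroid quantisation, then $\sO(Y)$ has a quantisation.
\end{proposition}
\begin{proof}
This is the usual obstruction argument, as in \cite{Kon2}. The hypothesis gives $\H^0(U,\sO)=\sO(Y)$ and $\H^1(U,\sO)=\H^2(U,\sO)=0$. Modulo $\hbar$, the algebroid has a global object, and the successive obstructions to lifting it lie in $\H^2(U,\sO)$. The endomorphisms of a compatible system of lifts form a sheaf of algebras $\sA$ quantising $\sO_U$. Since $\H^1(U,\sO)=0$, the sequences
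\[
0\to\hbar^n\sO(Y)\to\Gamma(U,\sA/\hbar^{n+1})\to\Gamma(U,\sA/\hbar^n)\to0
\]
are exact, so $\varprojlim_n\Gamma(U,\sA/\hbar^n)$ is a quantisation of $\sO(Y)$.
\end{proof}

Pridham proves in \cite{Pri} that every Poisson structure on an LCI variety admits a DQ algebroid quantisation. Applying this to the LCI locus gives:

\begin{corollary}\label{CMcor}
If a Cohen--Macaulay affine variety is LCI outside a closed subset of codimension at least $4$, then every Poisson structure on it is quantisable.
\end{corollary}

\subsection{The punctured threefold}

We now take $\ell=0$, and regard $o\in\Sigma$ as a point of $X$. It has depth $3$ by Lemma \ref{Alemma}, so the following shows that Proposition \ref{hartogsprop} is optimal.

\begin{theorem}\label{puncturedthm}
The Poisson variety $X\setminus\{o\}$ has a DQ algebroid quantisation.
\end{theorem}
\begin{proof}
We use a superscript $\circ$ for restriction to $\Sigma\setminus\{o\}$. Then $X\setminus\{o\}$ is the union of $U:=X\setminus\Sigma$ and $X^{\circ}$. We will quantise each by a sheaf of algebras, and glue the two as an algebroid.

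\emph{The smooth part.} Take $V$ and $t$ as chosen after Proposition \ref{familyprop}. The Poisson algebra $R:=\sO(V)[r^{\pm1}]$ has a Darboux chart $(t,u,\xi)$, with $u=r^2\pd_0t$ and with $\xi$ acting as $(\pd_0t)^{-1}\pd_0$ on $\sO(V)$. The variety $U$ is covered by $\Spec\tilde A$ and $\Spec R$. On their intersection, Lemma \ref{normallemma}(\ref{normal3}) gives a homogeneous isomorphism $\varphi$ from the Moyal product of $\tilde A$ to that of $R$, with $\varphi\equiv\id$ modulo $\hbar^2$. Gluing along $\varphi$ gives a sheaf of algebras $\sP$ quantising $U$.

\emph{A local solution along $H^{\circ}$.} Let $\hat R$ be the completion of $R^{\circ}$ along $H^{\circ}$. Since $\pd_0$ is transverse to $H^{\circ}$, we have $\hat R_0=\Lambda[\![h]\!]$, where $\Lambda=\ker\pd_0$. As $\pd_0x=h^2$, there is a generator $\zeta$ of $(h)$ with $x=b+c\zeta^3/3$, for some $b\in\Lambda$ and $c\in\Lambda^{\times}$. Putting $\rho:=f/\zeta$, we obtain another Darboux chart $(\zeta,\rho^2/c,\pd_{\zeta})$ on $\hat R$. For its Moyal product, the elements
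\[
\hat x:=b+\frac c3\zeta^3+\frac{7\hbar^2}{12c}\zeta\rho^4,\qquad\hat f:=\zeta\rho
\]
satisfy
\[
\{\hat x,\hat f\}_{\hbar}=\zeta^3\rho^3-\frac{\hbar^2}{2c^2}\zeta\rho^7=\hat f^{*3}.
\]
Lemma \ref{normallemma}(\ref{normal3}) lets us transport $\hat x$ and $\hat f$ to the Moyal product inherited from $R$, where they are still congruent to $x$ and $f$ modulo $\hbar^2$.

The pair $(\varphi(x),\varphi(f))$ is another homogeneous solution of the same equation, in the larger algebra $\hat R[f^{-1}]\brh$. Suppose that two such solutions agree modulo $\hbar^i$, where $i\ge2$. Conjugation by $1+\hbar^{i-1}w$, for $w$ of degree $2i-2$, changes the first entry by $-(2i-2)\hbar^if^2w$ to leading order. So we can make the first entries agree modulo $\hbar^{i+1}$. The difference $\hbar^i\delta$ of the second entries then satisfies $\{x,\delta\}=3f^2\delta$, with $\delta$ of degree $2i+1$, so $\delta=0$ by (\ref{xeq}). Hence there is a unit $g\equiv 1$ of degree $0$ in $\hat R[f^{-1}]\brh$ for which $\psi:=g\varphi(-)g^{-1}$ sends $(x,f)$ to $(\hat x,\hat f)$.

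\emph{The part over $\Sigma^{\circ}$.} Define
\[
\sA:=\{a\in\tilde A^{\circ}\brh\,:\,\psi(a)\in\hat R\brh\}.
\]
This is a closed subalgebra of the Moyal algebra, and $\sA/\hbar$ embeds in $A^{\circ}$. We check that every element of $A^{\circ}$ lifts.

Certainly $x,f\in\sA$. The Moyal product is undeformed on $A_0^{\circ}$. So at the first order in $\hbar$ where $\psi(A_0^{\circ})$ had poles, we would obtain a non-zero derivation $A_0^{\circ}\to\hat R[f^{-1}]/\hat R$ killing $x$. As $x$ is \'etale, there is none. Thus $A_0^{\circ}\subset\sA$, and so $A_k^{\circ}$ lifts for $k\le N$. For $k\ge N$, the successive obstructions to a homogeneous lift of an element of $A_k^{\circ}$ lie in the cokernels of the polar part maps
\[
\tilde A^{\circ}_{k+2i}\to(\hat R[f^{-1}]/\hat R)_{k+2i}.
\]
These cokernels are the groups $\H^1(E^{\circ},\sO((k+2i)H))$, which vanish by Proposition \ref{familyprop}(\ref{fam1}). Thus $\sA$ is a quantisation of $A^{\circ}$, and it localises to a sheaf on $X^{\circ}$.

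\emph{Gluing.} Cover $E^{\circ}$ by affine opens $V_j$. Over these, the polar part maps are surjective in all degrees. We can therefore find elements $s_j\equiv1$ of degree $0$ in $\sO(V_j\setminus H)[f^{\pm1}]\brh$ for which $g\varphi(s_j)$ has no poles along $H$. Then $a\mapsto s_j^{-1}as_j$ identifies $\sA$ with $\sP$ on the part of $U$ over $V_j$. On overlaps, these identifications differ by conjugation by the elements $s_j^{-1}s_k\in1+\hbar\sP$, which form a cocycle. This is an equivalence between the algebroids associated to $\sA$ and $\sP$ on $U\cap X^{\circ}$, and we glue along it.
\end{proof}

\begin{remark}\label{gorrmk}
Brackets of our type cannot give a Gorenstein example with trivial canonical class. Indeed, suppose that a normal graded algebra has Poisson structure $\pi=\eta\wedge\epsilon$, for a rational vector field $\eta$ of degree $2$, and that its smooth locus has a volume form of degree $a\ne-2$. For a cone over curves of genus at least $2$, the degree $a$ would be positive. The modular vector field
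\[
v\co w\mapsto\mathrm{div}\{w,-\}=(a+2)\eta(w)-(\mathrm{div}\,\eta)\epsilon(w)
\]
is regular by normality, and satisfies $[\epsilon,v]=2v$ and $v\wedge\epsilon=(a+2)\pi$. Thus $\pi$ comes from an action of the non-abelian two-dimensional Lie algebra, and is quantised by a universal deformation formula \cite{GZ}.

We do not know whether every Poisson structure on a normal Gorenstein affine variety is quantisable. Theorem \ref{mainthm} and Corollary \ref{CMcor} also leave open the case of Cohen--Macaulay varieties whose non-LCI locus has codimension exactly $3$.
\end{remark}

\begin{thebibliography}{Kon2}

\bibitem[Art]{Art} M.~Artin. Algebraic approximation of structures over complete local rings. \emph{Publ. Math. IH\'ES} 36 (1969), 23--58.

\bibitem[CMZ]{CMZ} P.~B. Cohen, Yu.~Manin and D.~Zagier. Automorphic pseudodifferential operators. In \emph{Algebraic aspects of integrable systems}, Progr. Nonlinear Differential Equations Appl. 26, Birkh\"auser, 1997, 17--47.

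\bibitem[EO]{EO} B.~Enriquez and A.~Odesskii. Quantization of canonical cones of algebraic curves. arXiv:math/0112148.

\bibitem[Fil]{Fil} M.~Filip. Hochschild cohomology and deformation quantization of affine toric varieties. arXiv:1706.00580.

\bibitem[GvS]{GvS} M.~D. Garay and D.~van Straten. Classical and quantum integrability. arXiv:0802.1647.

\bibitem[GZ]{GZ} A.~Giaquinto and J.~J. Zhang. Bialgebra actions, twists, and universal deformation formulas. \emph{J. Pure Appl. Algebra} 128 (1998), 133--151.

\bibitem[Kon1]{Kon1} M.~Kontsevich. Deformation quantization of Poisson manifolds. \emph{Lett. Math. Phys.} 66 (2003), 157--216.

\bibitem[Kon2]{Kon2} M.~Kontsevich. Deformation quantization of algebraic varieties. \emph{Lett. Math. Phys.} 56 (2001), 271--294.

\bibitem[Mat]{Mat} O.~Mathieu. Homologies associated with Poisson structures. In \emph{Deformation theory and symplectic geometry (Ascona, 1996)}, Math. Phys. Stud. 20, Kluwer, 1997, 177--199.

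\bibitem[Pri]{Pri} J.~P. Pridham. Quantisation of derived Poisson structures. arXiv:1708.00496.

\bibitem[Wil]{Wil} T.~Willwacher. A counterexample to the quantizability of modules. arXiv:0706.0970.

\bibitem[Yek1]{Yek1} A.~Yekutieli. Deformation quantization in algebraic geometry. arXiv:math/0310399.

\bibitem[Yek2]{Yek2} A.~Yekutieli. Deformations of affine varieties and the Deligne crossed groupoid. arXiv:1209.6243.

\end{thebibliography}

\end{document}
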